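\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}

\begin{document}

\title[Invariant subspace arrangements in positive characteristic]{On Cohen--Macaulayness of $S_n$-invariant subspace arrangements in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a partition $\lambda$ of $n$ and a field $K$, let $X_\lambda\subset K^n$ consist of the vectors whose coordinates can be split into groups of equal ones, of sizes $\lambda_1,\lambda_2,\dots$. We classify the Cohen--Macaulay varieties $X_\lambda$ when the characteristic $p$ of $K$ exceeds $n-\lambda_1$ or is zero, and show that this bound on $p$ is sharp. The list contains infinite families which are Cohen--Macaulay only in positive characteristic. For smaller $p$ we give criteria in terms of congruences, and we find all $\lambda$ for which $X_\lambda$ is Cohen--Macaulay over every field. The main tool is an action of Dunkl operators on local cohomology, which we analyze by antisymmetrizing one set of variables at a time.
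\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $K$ be a field of characteristic $p\ge 0$, and let $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell)$ be a partition of $n$. A set partition $\pi$ of $[n]=\{1,\dots,n\}$ determines the subspace $E_\pi\subset K^n$ of vectors which are constant on its blocks. Put
\[
X_\lambda=\bigcup_\pi E_\pi,
\]
where $\pi$ runs over the set partitions with block sizes $\lambda_1,\dots,\lambda_\ell$. We give $X_\lambda$ the reduced structure. Its dimension is $\ell$.

Brookner, Corwin, Etingof and Sam \cite{BCES} studied when $X_\lambda$ is Cohen--Macaulay (CM) for $K=\mathbb C$. They noted that the answer can change with the characteristic, and proposed to investigate this. So we consider the following question.

\begin{question}\label{q}
For which pairs $(\lambda,p)$ is $X_\lambda$ CM?
\end{question}

For $p=0$, Etingof, Gorsky and Losev \cite[Proposition 3.11]{EGL} showed, using rational Cherednik algebras, that $X_{(m^r,1^s)}$ is CM exactly when $s<m$ or $m\le2$ (see \cite{Gr} for a cyclotomic version). The main theorem of \cite{BCES} excludes many other partitions, including all those with at least four distinct parts. Etingof and Rains \cite[Section 5]{ER} then considered $\lambda=(2m,m^s)$ and conjectured a complete list. The results known to us for $p>0$ concern hooks. Following work of Yanagawa \cite{Ya}, McDaniel and Watanabe \cite[Proposition 1.1]{MW} proved that $X_{(m,1^s)}$ with $m\ge s+2$ is CM if $p>s$, and is not CM if $p=s$.

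We answer Question \ref{q} for all $\lambda$ and all $p>n-\lambda_1$. This range includes every characteristic not dividing $|S_n|$, and the proof also covers $p=0$. For integers $a,b$ we write $a\equiv b$ if they are equal in $K$.

\begin{theorem}\label{main}
Let $p>n-\lambda_1$ or $p=0$. Then $X_\lambda$ is CM if and only if it satisfies Serre's condition $(S_2)$, if and only if one of the following holds:
\begin{enumerate}[\rm (i)]
\item $\lambda$ has at most two parts, or $\lambda=(1^n)$;
\item $\lambda=(a,m^{r-1},1^s)$, where $r\ge1$, $s\ge0$, $a\ge m\ge2$, $a\equiv m$, and either $s<m$ or $m=2$;
\item $\lambda=(4,2^s)$.
\end{enumerate}
The bound on $p$ is sharp: if $m,r\ge3$, then $\lambda=(m^r,1^{m-1})$ is of type {\rm(ii)}, but $X_\lambda$ is not CM in any characteristic $0<p\le n-\lambda_1$.
\end{theorem}

Family (ii) is larger for $p>0$ than for $p=0$. For instance, $X_{(7,2,2)}$ and $X_{(7,2,1)}$ are CM in characteristic $5$ but not over $\mathbb C$. For $p=0$, the list agrees with the conjecture of \cite{ER} on partitions with at least three parts, except that $(2m,m^s)$ with $m\ge3$, $s\ge2$ has to be deleted (see Remark \ref{ERrem}).

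Below the bound we have the following results.

\begin{theorem}\label{small}
Let $p$ be any prime.
\begin{enumerate}[\rm 1.]
\item For $r\ge3$, $X_{(m^r)}$ is CM if and only if $p\nmid m$ or $m=2$ (Corollary \ref{rect}, Propositions \ref{char2} and \ref{twoequal}).
\item Let $\lambda=(m^r,1^s)$ with $r\ge1$ and $1\le s<m$.
\begin{enumerate}[\rm (a)]
\item If $p\nmid mj+i$ for all $(j,i)\ne(0,0)$ with $0\le j<r$ and $-js\le i\le s$, then $X_\lambda$ is CM (Theorem \ref{congr}).
\item If $p\nmid m$, and $p\mid mj+i$ for some $0\le j<r$ and $1\le i\le s$, then $X_\lambda$ is not CM (Theorem \ref{obstr}).
\item If $r=2$ and $p\nmid m$, then $X_\lambda$ is CM if and only if $p\nmid\prod_{i=1}^s(m^2-i^2)$ (Corollary \ref{r2}).
\end{enumerate}
\item $X_{(4,2^s)}$ is CM. If $p=2$, then $X_{(a,2^r)}$ is CM for every odd $a$ (Propositions \ref{42} and \ref{char2}).
\item If $p\ne2$ and $\lambda$ has at least four distinct parts, then $X_\lambda$ is not CM (Corollary \ref{four}).
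\end{enumerate}
\end{theorem}

Thus $X_{(3,2,2)}$ and $X_{(5,2,2)}$, two of the non-CM examples computed in \cite{BCES}, become CM in characteristic $2$. Combining the two theorems gives a second classification.

\begin{corollary}\label{universal}
$X_\lambda$ is CM over every field if and only if $\lambda$ has at most two parts or has one of the forms $(1^n)$, $(2,1^s)$, $(2^r)$, $(4,2^s)$.
\end{corollary}

We do not have a complete answer for $0<p\le n-\lambda_1$; see the end of \S\ref{sec:non}. We also do not study the quotients $X_\lambda/S_n$. The proofs use no computer calculations and do not rely on results in characteristic zero.

\section{Preliminaries and known results}

Extending $K$ affects neither the CM property nor $(S_2)$, so we take $K$ algebraically closed unless stated otherwise. Let $P=K[x_1,\dots,x_n]$, let $\mm$ be the ideal of the origin, and write $\mathcal O(X_\lambda)=R_\lambda=P/I_\lambda$. If $\ell\le2$, then $X_\lambda$ is the product of a line with a point or a reduced curve, so it is CM.

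We use three standard facts.
\begin{itemize}
\item If the maximal minors of an $N\times(N+r-1)$ matrix of polynomials define a subscheme of codimension $r$ in affine space, then this subscheme is CM \cite[Theorem 18.18]{Eis}.
\item Over a Gorenstein ring, the dual of a maximal CM module is maximal CM \cite[Theorem 3.3.10]{BH}.
\item The union of all coordinate subspaces of a given dimension is CM over any field \cite{Re}.
\end{itemize}

For $C\subset[n]$ put
\[
f_C(u)=\prod_{i\in C}(u-x_i),\qquad
\Delta_C=\prod_{i,j\in C,\ i<j}(x_i-x_j),\qquad
\Alt_C=\sum_{w\in S_C}\operatorname{sgn}(w)\,w .
\]
Since Schur polynomials form a $\mathbb Z$-basis of the symmetric polynomials, $\Alt_CP=\Delta_CP^{S_C}$ in every characteristic. Given disjoint sets $C_1,\dots,C_e$, we call $E_\pi$ \emph{transversal} (to them) if each block of $\pi$ meets each $C_i$ at most once. This means that $\prod_i\Delta_{C_i}$ does not vanish identically on $E_\pi$.

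\subsection{The condition $(S_2)$}

Let $Z$ be a union of components of $X_\lambda$. A \emph{wall} of $Z$ is an intersection of two of its components which has dimension $\ell-1$. A wall contained in $E_\pi$ is obtained by merging two blocks of $\pi$. A \emph{piecewise polynomial} on $Z$ is a choice of a polynomial function on each component. We call it \emph{admissible} if, for each wall, there is an element of $P$ which agrees with it on all components containing that wall.

\begin{lemma}\label{adm}
If $Z$ satisfies $(S_2)$, then every admissible piecewise polynomial is the restriction of an element of $P$.
\end{lemma}

\begin{proof}
It is a rational function on $Z$ which is regular at all points of codimension at most $1$.
\end{proof}

The next lemma is a form of the formal neighborhoods method of \cite{EGL} and \cite[Section 3]{BCES}. For a set partition $\tau$, let $X_\lambda^\tau$ be the union of the components $E_\pi$ for which $\pi$ refines $\tau$.

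\begin{lemma}\label{loc}
Suppose that $X_\lambda$ satisfies $(S_2)$. Then so does $X_\lambda^\tau$. If a part $c$ of $\lambda$ is not a sum of two or more parts of $\lambda$, and $\mu$ is obtained from $\lambda$ by deleting one copy of $c$, then $X_\mu$ satisfies $(S_2)$.
\end{lemma}

\begin{proof}
The varieties $X_\lambda$ and $X_\lambda^\tau$ agree near a general point of $E_\tau$. Since $X_\lambda^\tau$ is invariant under translations by $E_\tau$, it satisfies $(S_2)$ near $0$. Being a cone, it satisfies $(S_2)$ everywhere. For the second statement, let $\tau$ have two blocks, of sizes $c$ and $n-c$. Then $X_\lambda^\tau=\Aff^1\times X_\mu$.
\end{proof}

\subsection{Adjoining the values on the blocks}

Let $\Lambda_\lambda\subset K[y_1,\dots,y_\ell]$ be the ring of invariants of the permutations which preserve $\lambda$. It is a polynomial ring. Each map $\kappa\colon[n]\to[\ell]$ with $|\kappa^{-1}(j)|=\lambda_j$ gives a substitution $x_i\mapsto y_{\kappa(i)}$ on $\Lambda_\lambda[x_1,\dots,x_n]$. Let $\widetilde I_\lambda$ be the intersection of the kernels of these substitutions, and let $\widetilde R_\lambda=\Lambda_\lambda[x]/\widetilde I_\lambda$. Then $\widetilde R_\lambda$ is a ring of piecewise polynomials containing $R_\lambda$, in which $y_j$ stands for the value on the $j$-th block. Put
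\[
\Theta_k(u)=\prod_{j=1}^\ell(u-y_j)^{\min(k,\lambda_j)}.
\]

The following is a version of the equivariant Tanisaki presentation of the cohomology of a Springer fiber \cite{Ta,AH}. We include the proof, which uses the filtration of Garsia and Procesi \cite{GP}.

\begin{proposition}\label{GP}
Over any field, $\widetilde R_\lambda$ is a free $\Lambda_\lambda$-module of finite rank, and $\widetilde I_\lambda$ is generated by the coefficients of the remainders of $\Theta_{|C|}$ modulo $f_C$, for $\emptyset\ne C\subset[n]$.
\end{proposition}

\begin{proof}
These coefficients generate an ideal $J\subset\widetilde I_\lambda$. There are $N=n!/\prod\lambda_j!$ substitutions, so the rank of $\widetilde R_\lambda$ is at least $N$. By the graded Nakayama lemma, it suffices to show that the fiber $Q_\lambda$ of $\Lambda_\lambda[x]/J$ over the origin of $\operatorname{Spec}\Lambda_\lambda$ has dimension at most $N$.

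Let $N_k=\deg\Theta_k$. The relations of $Q_\lambda$ say that $f_C$ divides $u^{N_k}$ when $|C|=k$. In terms of complete symmetric polynomials, they are $h_d(x_C)=0$ for $d>N_k-k$. In particular, $x_n^\ell=0$.

Let $\mu$ be obtained by lowering $\lambda_j$ by $1$. We claim that the cyclic $K[x_1,\dots,x_{n-1}]$-module $x_n^{j-1}Q_\lambda/x_n^jQ_\lambda$ is a quotient of $Q_\mu$. The additional relations of $Q_\mu$ are $h_{N_k-k}(x_C)=0$ for $C\subset[n-1]$ with $|C|=k\ge\lambda_j$. For such $k$ we have $N_{k+1}-N_k<j$, so $h_{N_k-k+j-1}(x_C,x_n)=0$ in $Q_\lambda$. Expanding in powers of $x_n$ gives $x_n^{j-1}h_{N_k-k}(x_C)\in x_n^jQ_\lambda$, which proves the claim. Summing over $j$, we get $\dim Q_\lambda\le N$ by induction on $n$.
\end{proof}

\begin{corollary}\label{rect}
Let $\lambda=(m^r)$ with $m\not\equiv0$ or $r=1$. Then the coefficients of $g=\prod_j(u-y_j)$ lie in $R_\lambda$, and $X_\lambda$ is CM.
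\end{corollary}

\begin{proof}
The case $r=1$ is clear. If $m\not\equiv0$, the equation $g^m=f_{[n]}$ expresses the coefficients of $g$ recursively as polynomials in $x$. So $R_\lambda=\widetilde R_\lambda$.
\end{proof}

\section{The column method}

As in \cite{EGL}, we let a Cherednik algebra act on the modules which measure the failure of the CM property. In characteristic zero, these modules vanish because their supports are too small. This argument is unavailable for $p>0$, where finite dimensional representations always exist. Instead, we show that certain products of antisymmetrizers cannot annihilate a nonzero representation.

Let $s_{ij}$ denote the transposition of $i$ and $j$.

\begin{definition}
A \emph{Dunkl module} of rank $n$ and level $t\in K$ is a $P\rtimes S_n$-module with linear operators $D_1,\dots,D_n$ such that $wD_iw^{-1}=D_{w(i)}$ for $w\in S_n$, and
\begin{equation}\label{rel}
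[D_i,x_j]=s_{ij}\quad(i\ne j),\qquad [D_i,x_i]=t-\sum_{j\ne i}s_{ij}.
\end{equation}
\end{definition}

By the Leibniz rule, \eqref{rel} implies that for all $G\in P$,
\begin{equation}\label{rel2}
[D_i,G]=t\,\partial_iG-\sum_{j\ne i}\frac{G-s_{ij}(G)}{x_i-x_j}\,s_{ij}.
\end{equation}
The basic example is $P$ itself, with the Dunkl operators
\[
D_i=t\,\partial_i-\sum_{j\ne i}\frac{1}{x_i-x_j}(1-s_{ij}).
\]

\begin{lemma}\label{dunkl}
If every part of $\lambda$ is either equal to $1$ or equal to $t$ in $K$, then each $H^q_\mm(R_\lambda)$ is a Dunkl module of level $t$.
\end{lemma}

\begin{proof}
We first check that $D_iI_\lambda\subset I_\lambda$; in characteristic zero this is due to Feigin \cite{Fe}. Let $F\in I_\lambda$, let $E_\pi$ be a component, and let $B$ be the block containing $i$. On $E_\pi$, the polynomial $(F-s_{ij}F)/(x_i-x_j)$ vanishes if $j\notin B$, and equals $(\partial_i-\partial_j)F$ if $j\in B$. Hence on $E_\pi$ we have
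\[
D_iF=(t-|B|)\,\partial_iF+\sum_{j\in B}\partial_jF .
\]
The sum is a derivative along $E_\pi$, so it is zero. The first term is zero since either $B=\{i\}$ or $|B|=t$ in $K$.

If $G\ne0$ is a symmetric polynomial, then $D_i$ acts on $P[G^{-1}]$, and
\[
D_i(FG^{-e})=G^{-e}D_iF+tF\,\partial_i(G^{-e}).
\]
So it preserves $I_\lambda[G^{-1}]$. Thus the \v Cech complex of $R_\lambda$ with respect to the elementary symmetric polynomials is a complex of Dunkl modules. This complex computes $H^\bullet_\mm(R_\lambda)$.
\end{proof}

\begin{lemma}\label{column}
Let $M\ne0$ be a Dunkl module of rank $n\ge1$ and level $t$. Let $k\le n$ be maximal such that $N=\Alt_{[k]}M$ is nonzero, and suppose that $k<n$. Then:
\begin{enumerate}[\rm (a)]
\item $N$ is a Dunkl module of rank $n-k$ and level $t-1$, for the operators $x_j,D_j$ with $j>k$ and the permutations of these indices;
\item $n-k=i(t-1)$ in $K$ for some integer $1\le i\le k$.
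\end{enumerate}
\end{lemma}

\begin{proof}
The operators in (a) commute with $\Alt_{[k]}$, so they preserve $N$. For $j>k$, the operator $\Alt_{[k]\cup\{j\}}=(1-\sum_{i\le k}s_{ij})\Alt_{[k]}$ is zero on $M$. So $\sum_{i\le k}s_{ij}$ is the identity on $N$, and (a) follows from \eqref{rel}.

For $v\in N$ and $j>k$ we get $\sum_{i\le k}x_i^es_{ij}v=\sum_{i\le k}s_{ij}x_j^ev=x_j^ev$. Hence
\begin{equation}\label{move}
\sum_{i\le k}H(x_i)s_{ij}v=H(x_j)v
\end{equation}
for every polynomial $H(X)$ with coefficients in $P[u]$. Put
\[
F=f_{[k]},\qquad Q(u,X)=\frac{F(u)-F(X)}{u-X}.
\]
The coefficients of $F$ preserve $N$. By \eqref{rel2}, $[D_j,F(u)]=-\sum_{i\le k}Q(u,x_i)s_{ij}$. Applying \eqref{move} to $F(X)$ and to $Q(u,X)$, we find that on $N$,
\begin{equation}\label{onN}
F(x_j)=0,\qquad [D_j,F(u)]=-Q(u,x_j).
\end{equation}

Let $\mathcal A\subset\operatorname{End}N$ be the nonzero commutative algebra generated by the coefficients of $F$ and the $x_j$ with $j>k$. Let $\delta$ be the commutator with $\sum_{j>k}D_j$. By (a), $\delta x_j=t-1$. Together with \eqref{onN}, this shows that $\delta$ is a derivation of $\mathcal A$. Extend it coefficientwise to $\mathcal A((u^{-1}))$, and put $w_j=(u-x_j)^{-1}$ for $j>k$. By \eqref{onN}, $Fw_j=Q(u,x_j)$ is a polynomial in $u$, and
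\[
\delta F=-F\sum_{j>k}w_j,\qquad \delta w_j=(t-1)w_j^2 .
\]

So if $W$ is a form of degree $i$ in the $w_j$ with coefficients in $K$, then $\delta(FW)=FW'$ for a form $W'$ of degree $i+1$, whose sum of coefficients is $i(t-1)-(n-k)$ times that of $W$. Since $F$ is monic of degree $k$, it follows that
\[
\delta^k(Fw_n)=u^{-1}\prod_{i=1}^k\bigl(i(t-1)-(n-k)\bigr)+O(u^{-2}).
\]
The left side is a polynomial in $u$, so the product is zero. This proves (b).
\end{proof}

\begin{proposition}\label{method}
Let $m$ be an integer such that every part of $\lambda$ is $1$ or is $\equiv m$. Suppose that $X_\lambda$ is not CM. Then there are disjoint sets $C_1,C_2,\ldots\subset[n]$, called columns, with the following properties for all $l\ge1$. Here $k_l=|C_l|$ and $n_l=n-k_1-\dots-k_l$.
\begin{enumerate}[\rm (a)]
\item If $n_l>0$, then $C_1,\dots,C_l$ are nonempty, and $n_l\equiv i_l(m-l)$ for some $1\le i_l\le k_l$.
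\item Let $Z_l\subset\Aff^n/(S_{C_1}\times\dots\times S_{C_l})$ be the reduced image of the union of the components of $X_\lambda$ transversal to $C_1,\dots,C_l$. Then $Z_l$ is nonempty and is not CM.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $q<\ell$ with $M=H^q_\mm(R_\lambda)\ne0$. This is a Dunkl module of level $m$ by Lemma \ref{dunkl}. Apply Lemma \ref{column} repeatedly until all indices are used, and let the later columns be empty. Then (a) holds, and $\mathbf a=\Alt_{C_1}\cdots\Alt_{C_l}$ is nonzero on $M$.

The map $\mathbf a\colon R_\lambda\to R_\lambda$ is $P^{S_n}$-linear. Its image is the image in $R_\lambda$ of
\[
\Delta_{C_1}\cdots\Delta_{C_l}\,P^{S_{C_1}\times\dots\times S_{C_l}},
\]
which is isomorphic to $\mathcal O(Z_l)$. This graded ring is finite over $P^{S_n}$, and has dimension $\ell$ unless it is zero. If it were zero or CM, its $q$-th local cohomology would vanish. Then $\mathbf a$ would act on $M$ by zero, a contradiction.
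\end{proof}

\section{The CM families}

\subsection{The case $\lambda=(a,m^{r-1},1^s)$}

For $0\le r\le\min k_l$, let $V_r(k_1,\dots,k_m)$ be the reduced variety of $m$-tuples of monic polynomials of degrees $k_1,\dots,k_m$ which have a common factor of degree $r$.

\begin{lemma}\label{gcd}
If some $k_l$ equals $r$, or if $m=2$, then $V_r(k_1,\dots,k_m)$ is CM.
\end{lemma}

\begin{proof}
If $k_l=r$, the variety is an affine space, with coordinates given by the $l$-th polynomial and the quotients of the others by it. It is also an affine space if $r=0$.

Let $m=2$ and $r\ge1$. The variety is irreducible of codimension $r$. It is the set of pairs $(f_1,f_2)$ for which the Sylvester map
\[
(A,B)\mapsto Af_1+Bf_2,\qquad \deg A\le k_2-r,\quad \deg B\le k_1-r,
\]
is not injective. This map goes from a space of dimension $N=k_1+k_2-2r+2$ to one of dimension $N+r-1$. So the scheme defined by its maximal minors is CM, and it remains to show that this scheme is generically reduced.

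At a general point, $f_i=gh_i$ with $\deg g=r$ and $g,h_1,h_2$ pairwise coprime. The kernel is spanned by $(h_2,-h_1)$, and the image consists of multiples of $g$. Hence a tangent vector $(\dot f_1,\dot f_2)$ to the scheme satisfies $g\mid h_2\dot f_1-h_1\dot f_2$. These are $r$ independent conditions, so the scheme is smooth at this point.
\end{proof}

\begin{theorem}\label{positive}
Let $\lambda$ be of type {\rm(ii)} in Theorem \ref{main}, and let $p>n-a$ or $p=0$. Then $X_\lambda$ is CM.
\end{theorem}

\begin{proof}
Suppose not, and apply Proposition \ref{method} with $l=m$. By (a), we have $n_m\equiv0$ and $n_m\le n-m$. By (b), there is a transversal component. Its block of size $a$ has at most $m$ elements in the columns, so $n_m\ge a-m$. Thus $n_m-(a-m)$ lies between $0$ and $n-a$ and is zero in $K$. Hence $n_m=a-m$.

It follows that the transversal components are exactly those in which each of the $r$ non-singleton blocks meets each column once, and the $a-m$ indices outside the columns lie in the block of size $a$. In particular, $k_l\ge r$ for $l\le m$, and $\sum_{l\le m}(k_l-r)=s$.

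The coordinates on $Z_m$ are the coefficients of $f_{C_1},\dots,f_{C_m}$ and the variables outside the columns. If $a=m$, then $Z_m=V_r(k_1,\dots,k_m)$. If $a>m$, the variables outside the columns have a common value $y$, and dividing each $f_{C_l}$ by $u-y$ gives
\[
Z_m\cong\Aff^1\times V_{r-1}(k_1-1,\dots,k_m-1).
\]
If $s<m$, then some $k_l$ equals $r$, and otherwise $m=2$. So $Z_m$ is CM by Lemma \ref{gcd}, contradicting (b).
\end{proof}

For small $p$ we get more by stopping at an earlier column.

\begin{theorem}\label{congr}
Let $\lambda=(m^r,1^s)$ with $r\ge1$ and $1\le s<m$. Suppose that $mj+i\not\equiv0$ for all $(j,i)\ne(0,0)$ with $0\le j<r$ and $-js\le i\le s$. Then $X_\lambda$ is CM.
\end{theorem}

\begin{proof}
Suppose not, and take the columns of Proposition \ref{method}. Put
\[
d_l=lr+s-(k_1+\dots+k_l),\qquad\text{so that}\qquad n_l=r(m-l)+d_l .
\]
Then $d_0=s$, and $d_l\ge0$ because a transversal component exists. Let $l\ge1$ be the first index such that $k_l\le r$ or $d_l=0$. The number $d_e$ drops at every step with $k_e>r$. So $l\le s$ and $1\le d_{l-1}\le s$. Since $s<m$, we have $n_l>0$.

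Suppose that $k_l\le r$, and put $j=r-i_l$. Then $0\le r-k_l\le j<r$, so $1\le d_l\le s+j$. By (a),
\[
0\equiv n_l-i_l(m-l)=mj+(d_l-jl),\qquad 1-js\le d_l-jl\le s .
\]
This contradicts the hypothesis.

So $d_l=0$. Then in every transversal component, all singletons lie in the columns, and each block of size $m$ meets each column. The variables outside the columns form a point of $X_{((m-l)^r)}$, and $f_{C_e}=gh_e$ for $e\le l$, where $g=\prod_{j\le r}(u-y_j)$ and the $h_e$ are arbitrary monic polynomials of degrees $k_e-r$. By hypothesis, $r=1$ or $m-l\not\equiv0$. So Corollary \ref{rect} shows that $Z_l\cong X_{((m-l)^r)}\times\Aff^s$ and that this variety is CM. This contradicts (b).
\end{proof}

\subsection{Parts equal to $2$}

\begin{proposition}\label{char2}
Let $p=2$. Then $X_{(2^r)}$ is a complete intersection, and $X_\lambda$ is CM whenever $\lambda$ consists of one odd part $a$ and $r$ parts equal to $2$.
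\end{proposition}

\begin{proof}
Let $\Sigma\subset\Aff^{a+2r}$ be the union of the coordinate subspaces of dimension $2r$. It is CM of degree $\binom{a+2r}{2r}$. Let $Y\subset\Sigma$ be the subscheme defined by the elementary symmetric polynomials $e_1,e_3,\dots,e_{2r-1}$. Its points are those for which $\prod(u-x_i)$ is $u^a$ times a square. They form $\binom{a+2r}{2r}(2r-1)!!$ subspaces of dimension $r$. Hence $Y$ is CM. Its degree equals its number of components, so it is generically reduced, and therefore reduced.

On $X_\lambda$, the function $e_1$ is the value on the odd block. Subtracting it from all coordinates gives $X_\lambda\cong\Aff^1\times Y$. Similarly, subtracting the last coordinate gives $X_{(2^{r+1})}\cong\Aff^1\times Y$ with $a=1$, and in this case $\Sigma$ is a hypersurface.
\end{proof}

\begin{proposition}\label{42}
$X_{(4,2^s)}$ is CM in every characteristic.
\end{proposition}

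\begin{proof}
Let $R=R_{(2^{s+2})}$, which is CM by Corollary \ref{rect} and Proposition \ref{char2}. The variety $X_{(4,2^s)}$ is the union of the walls of $X_{(2^{s+2})}$. By the depth lemma, it suffices to show that its ideal $J\subset R$ is a maximal CM module. Each wall lies on three components, corresponding to the splittings of its block of size $4$. We take this block to be $\{1,2,3,4\}$.

For $p\ne2$ we follow \cite[Section 5]{ER}. Let $\Delta_\pi=\prod_{i<j}(y_i-y_j)\in\mathcal O(E_\pi)$. Clearly $J\subset\bigoplus_\pi\Delta_\pi\mathcal O(E_\pi)$. The form $x_1+x_2-x_3-x_4$ divides $\Delta_\pi$ on one of the three components and vanishes on the other two. So every element of the direct sum is admissible. By Lemma \ref{adm}, $J$ equals this direct sum, which is maximal CM.

For $p=2$, the ring $R$ is Gorenstein, and $\widetilde R=\widetilde R_{(2^{s+2})}$ is a maximal CM $R$-module by Proposition \ref{GP}. So the conductor $\mathfrak c=\operatorname{Hom}_R(\widetilde R,R)\subset R$ is maximal CM. Hence the associated primes of $R/\mathfrak c$ are among the generic points of the walls, and it suffices to show that $\mathfrak c=J$ at these points.

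Near such a point, let $y,y'$ be the two values on $\{1,2,3,4\}$, and let $\sigma=y+y'$. Since $yy'=x_1(\sigma-x_1)$, we have $\widetilde R=R[\sigma]$ locally. The identities
\[
\sigma(x_i-x_j)=(x_i+x_j)(x_i-x_j),\qquad i,j\le4,
\]
show that $\mathfrak c$ contains $J$, which is the maximal ideal of the local ring. Finally, $\sigma$ is not regular at a general point of the wall. Indeed, the vectors $(1,1,0,0)$, $(1,0,1,0)$, $(0,1,1,0)$, padded with zeros, are tangent to the three components and add up to zero, while the derivative of $\sigma$ along each of them is $1$. So $\mathfrak c=J$.
\end{proof}

\section{The case $\lambda=(a,b,c)$}

To show that $(S_2)$ fails, we construct admissible piecewise polynomials which are not polynomials. Most of them have the form $\phi\Delta$, with $\phi\in\Lambda_\lambda$ and $\Delta$ a product of Vandermonde determinants. The following lemma, valid for any $\lambda$, lets us cancel $\Delta$. Put $\partial_C=\Delta_C^{-1}\Alt_C\colon P\to P$.

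\begin{lemma}\label{cancel}
Let $C_1,\dots,C_e$ be disjoint sets of size $k$, and let $\Delta=\prod\Delta_{C_i}$. Assume either that $k=2$ and $p\ne2$, or that $n>ke$ and $(k-1)!\not\equiv0$. Let $\phi\in\Lambda_\lambda$ be homogeneous, and suppose that $\phi\Delta\in R_\lambda$. Then there is a form $L\in P$ of the same degree as $\phi$, symmetric in each $C_i$, which equals $\phi$ on all transversal components.
\end{lemma}

\begin{proof}
It suffices to find disjoint sets $C'_1,\dots,C'_e$ of size $k$ such that the constant $\gamma=\partial_{C'_e}\cdots\partial_{C'_1}\Delta$ is nonzero. Indeed, $\phi$ is $S_n$-invariant. So applying $\gamma^{-1}\partial_{C'_e}\cdots\partial_{C'_1}$ to a form representing $\phi\Delta$ gives the required $L$ for the sets $C_i'$, and we then relabel the variables.

In the first case take $C_i'=C_i$, so that $\gamma=2^e$. In the second case we may assume that $C_i=\{k(i-1)+1,\dots,ki\}$, and we take $C'_i=C_i+1$. Lagrange interpolation at the nodes $x_2,\dots,x_{k+1}$ gives
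\[
\partial_{C_1'}\bigl(\Delta_{C_1}G(x_{k+1})\bigr)=\pm(k-1)!\,G(x_1)\qquad\text{if }\deg G<k .
\]
Thus $\partial_{C_1'}$ removes the factor $\Delta_{C_1}$ from $\Delta$, replaces $x_{k+1}$ by $x_1$ in the next factor, and multiplies by $\pm(k-1)!$. By induction, $\gamma=\pm(k-1)!^{\,e}$.
\end{proof}

In this section, $y_1,y_2,y_3$ denote the values on the blocks of sizes $a,b,c$.

\begin{proposition}\label{three}
Let $p\ne2$, and let $\lambda$ be any partition containing three parts $a\ge b>c$. If $X_\lambda$ satisfies $(S_2)$, then $a\equiv b\not\equiv c$.
\end{proposition}

\begin{proof}
Let $N=a+b+c$. Let $\tau$ consist of the block $[N]$ and of blocks whose sizes are the remaining parts of $\lambda$. A component of $X_\lambda^\tau$ divides $[N]$ into at most three blocks. If there are three, they have sizes $a,b,c$, and the other blocks of $\tau$ are undivided. Let $C_1=\{1,2,3\},\dots,C_c$ be disjoint triples in $[N]$, and let $\Delta=\prod\Delta_{C_i}$. Define $F=y_3\Delta$ on the transversal components of $X_\lambda^\tau$, and $F=0$ on the others.

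We claim that $F$ is admissible. It is enough to consider a wall of $X_\lambda^\tau$ lying in a transversal component. It divides $[N]$ into two blocks $A,B$, and each triple has two elements in $A$. So all transversal components containing it arise by splitting $A$. Fix $j\in B$. If $|B|=c$, then $y_3=x_j$ on these components. Otherwise, choose $i\in A$ outside the triples. On a transversal component the block of size $c$ lies in the union of the triples, so $y_3=x_1+x_2+x_3-x_i-x_j$. This proves the claim.

By Lemmas \ref{loc} and \ref{adm}, $F$ is a polynomial. Setting the variables outside $[N]$ to zero, we get $y_3\Delta\in R_{(a,b,c)}$. Let $L$ be the linear form given by Lemma \ref{cancel}. On a transversal component, the variables outside the triples take the value $y_1$ exactly $a-c>0$ times and the value $y_2$ exactly $b-c>0$ times, in an arbitrary order. So they all have the same coefficient $\beta$ in $L$. Therefore
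\[
y_3=\alpha(y_1+y_2+y_3)+\beta\bigl((a-c)y_1+(b-c)y_2\bigr)
\]
for some $\alpha$. This forces $\beta(a-c)=\beta(b-c)=-1$.
\end{proof}

\begin{corollary}\label{four}
If $p\ne2$ and $\lambda$ has parts $a>b>c>d$, then $X_\lambda$ does not satisfy $(S_2)$.
\end{corollary}

\begin{proof}
Otherwise the triple $(a,b,c)$ gives $b\not\equiv c$, while $(b,c,d)$ gives $b\equiv c$.
\end{proof}

The case $a\equiv b$, $a\ne b$ does not arise in characteristic zero, and needs a different obstruction.

\begin{proposition}\label{congruent}
Let $a>b>c\ge2$, $p>b$ and $a\equiv b$. Then $X_{(a,b,c)}$ does not satisfy $(S_2)$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_{c-1}$ be disjoint triples, let $\Delta=\prod\Delta_{C_i}$, and let $T$ be the set of remaining indices. On a transversal component, the three blocks meet $T$ in sets of sizes $a'=a-c+1$, $b'=b-c+1$ and $1$. Note that $b'+1<p$ and $a'\ge b'+p>2b'$. Fix $U\subset T$ with $|U|=b'+1$, and put
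\[
\Gamma=(y_2-y_1)^{b'}\prod_{i\in U}(x_i-y_1).
\]
On a transversal component, $\Gamma=(y_2-y_1)^{2b'}(y_3-y_1)$ if $U$ misses the block of size $a$, and $\Gamma=0$ otherwise.

We claim that $\Gamma\Delta$ is admissible. Consider a wall with blocks $A,B$ lying in a transversal component. As before, all transversal components containing it split the same block $A$. On them, the sum of the two values on $A$ is $\sum_{i\in C_1\cap A}x_i$, and their sum weighted by the block sizes is $\sum_{i\in A}x_i$. If $|B|\ne c$, the two weights are different in $K$. So $y_1,y_2,y_3$ are given by fixed linear forms on these components, and we are done.

If $|B|=c$, write $B\cap T=\{j\}$. If $j\notin U$, then $\Gamma=0$ on these components. If $j\in U$, choose indices $i',i''\in T\setminus U$ for each $i\in U\setminus\{j\}$, all of them distinct, and choose any $e\in T\setminus U$. Then on these components
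\[
\Gamma=(x_j-x_e)\prod_{i\in U\setminus\{j\}}(x_i-x_{i'})(x_i-x_{i''}).
\]
Indeed, the block of size $b$ has only $b'$ elements in $T$, so the product vanishes unless these elements form $U\setminus\{j\}$. This proves the claim.

Suppose that $(S_2)$ holds. Represent $\Gamma\Delta$ by a form and apply $6^{1-c}\prod\partial_{C_i}$, noting that $p\ge5$. We get a form of degree $2b'+1$ which equals $\Gamma$ on all transversal components. Substitute $(0,1,1)$ for the variables in each triple. This gives a polynomial $\psi$ of degree at most $2b'+1$ in the variables indexed by $T$.

Let $\Omega_0\subset\{0,1\}^T$ be the set of vectors with exactly $b'$ zeros, and $\Omega_1$ the set of vectors with exactly $b'+1$ ones. Taking $(y_1,y_2,y_3)=(1,0,1)$ shows that $\psi=0$ on $\Omega_0$. Taking $(y_1,y_2,y_3)=(0,1,1)$ shows that $\psi=\prod_{i\in U}x_i$ on $\Omega_1$. So the sums of $\psi$ over $\Omega_0$ and $\Omega_1$ are $0$ and $1$.

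On the other hand, for a monomial involving exactly $d\le2b'+1$ variables, the two sums are
\[
\binom{|T|-d}{b'}\qquad\text{and}\qquad\binom{|T|-d}{b'+1-d}.
\]
Since $b'+1<p$ and $|T|\equiv2b'+1$, we may replace $|T|$ by $2b'+1$, and then they are equal. This is a contradiction.
\end{proof}

We turn to the case of two equal parts.

\begin{proposition}\label{twoequal}
Let $\lambda=(a,b,c)$ with $c\ge2$. Assume one of the following:
\begin{enumerate}[\rm (a)]
\item $a=b$, and $p\ne2$ or $c>2$;
\item $a>b=c$, $a\ne2b$ and $b\not\equiv0$.
\end{enumerate}
If $X_\lambda$ satisfies $(S_2)$, then $a\equiv b\equiv c\not\equiv0$. In particular, $X_{(m^r)}$ does not satisfy $(S_2)$ if $m,r\ge3$ and $m\equiv0$.
\end{proposition}

\begin{proof}
Let $C_1,\dots,C_{b+1}$ be disjoint pairs, $\Delta=\prod\Delta_{C_i}$ and $\sigma=y_1+y_2+y_3$. Consider a wall, with merged block $A$ and other block $B$, and fix $j\in B$. Since $|A|$ is not a part of $\lambda$, all components containing the wall split $A$. If $|B|\le b$, some pair $\{i,i'\}$ lies in $A$, and $\sigma\Delta=(x_i+x_{i'}+x_j)\Delta$ on these components. Otherwise we are in case (b) with $|A|=2b$, and $\sigma=b^{-1}\sum_{i\in A}x_i+x_j$. So $\sigma\Delta$ is admissible.

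We have $n>2b+2$ unless $a=b$ and $c=2$. So Lemmas \ref{adm} and \ref{cancel} give a linear form $L$, symmetric in each pair, which equals $\sigma$ on all transversal components. There are transversal components in which $b-1\ge1$ pairs carry the values $\{y_1,y_2\}$, one carries $\{y_1,y_3\}$, and one carries $\{y_2,y_3\}$, and the order of the pairs is arbitrary. Two kinds of exchange preserve transversality. We may exchange the values $y_1$ and $y_2$ between the last two of these pairs. We may also exchange the value of an unpaired variable with a value in a pair which does not contain it.

These exchanges do not alter $\sigma$, so all coefficients of $L$ are equal. Thus $\sigma$ is proportional to $ay_1+by_2+cy_3$, which proves the first statement. The second follows by Lemma \ref{loc}.
\end{proof}

\begin{proposition}\label{2bbb}
Let $b\ge3$, and let $p>2b$ or $p=0$. Then $X_{(2b,b,b)}$ does not satisfy $(S_2)$.
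\end{proposition}

\begin{proof}
Take $\Delta$ as in the previous proof, and let $\phi=(y_2-y_3)^2$. At a wall with blocks of sizes $3b,b$, some pair lies in the larger block. As in Proposition \ref{congruent}, the values on the blocks are then given by fixed linear forms on the transversal components containing the wall. At a wall with blocks $A,B$ of size $2b$, we have $b^2\phi=v_A+v_B$ on all components containing it, where
\[
v_A=2b\sum_{i\in A}x_i^2-\Bigl(\sum_{i\in A}x_i\Bigr)^2.
\]
So $\phi\Delta$ is admissible.

Suppose that $(S_2)$ holds, and let $L$ be the quadratic form given by Lemma \ref{cancel}. Average it over the permutations of the $b+1$ pairs and of the $2b-2$ unpaired indices. Then
\[
L=\alpha_1s_1^2+\alpha_2s_1P_1+\alpha_3s_2+\alpha_4q+\alpha_5P_1^2+\alpha_6P_2,
\]
where $s_j$ and $P_j$ are the $j$-th power sums of the unpaired variables and of all variables, and $q=\sum_i\Delta_{C_i}^2$.

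For $i=0,1,2$, consider a transversal component in which $i$ unpaired variables equal $y_2$ and the others equal $y_1$. The numbers of pairs carrying $\{y_2,y_3\}$, $\{y_1,y_2\}$, $\{y_1,y_3\}$ are then $b-1-i$, $1$, $1+i$. On these components $P_1,P_2$ and $L=\phi$ do not depend on $i$, while $s_1,s_2,q$ are affine functions of $i$ with slopes
\[
y_2-y_1,\qquad y_2^2-y_1^2,\qquad -(y_2-y_1)(y_1+y_2-2y_3).
\]
The coefficient of $i^2$ gives $\alpha_1=0$. The coefficient of $i$ then gives
\[
\alpha_2b(2y_1+y_2+y_3)+\alpha_3(y_1+y_2)-\alpha_4(y_1+y_2-2y_3)=0,
\]
so $\alpha_2=\alpha_3=\alpha_4=0$. Thus $(y_2-y_3)^2=\alpha_5P_1^2+\alpha_6P_2$. Comparing the coefficients of $y_1y_2$ and of $y_2y_3$ gives a contradiction.
\end{proof}

\begin{remark}\label{ERrem}
Theorem 5.1 in the arXiv version of \cite{ER} states that $X_{(2m,m^s)}$ is CM over $\mathbb C$ for all $m$. Proposition \ref{2bbb} and Lemma \ref{loc} show that this fails for $m\ge3$, $s\ge2$. The proof there rests on \cite[Lemma 5.2]{ER}, which asserts that the product $\prod_{i<j}(y_i-y_j)$ on one component of $X_{(m^r)}$, extended by zero, is regular. This is true for $m=2$, and we used it in Proposition \ref{42}. For $X_{(3,3)}$, it would give ten independent linear forms in six variables.
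\end{remark}

\section{The non-CMness theorems}\label{sec:non}

\subsection{Large characteristic}

We need one more obstruction, which goes back to \cite{EGL}.

\begin{lemma}\label{conn}
If $r\ge1$ and $s\ge m\ge3$, then $X_{(m^r,1^s)}$ does not satisfy $(S_2)$.
\end{lemma}

\begin{proof}
By Lemma \ref{loc} we may assume that $s=m$. Let $\tau$ have $r+1$ blocks of size $m$. Then $X_\lambda^\tau$ has $r+1\ge2$ components, any two of which meet in codimension $m-1\ge2$. There are no walls, so the function equal to $1$ on one component and to $0$ on the others is admissible. It is not a polynomial, since all components contain $0$.
\end{proof}

\begin{theorem}\label{negative}
Let $p>n-\lambda_1$ or $p=0$. If $X_\lambda$ satisfies $(S_2)$, then $\lambda$ is in the list of Theorem \ref{main}.
\end{theorem}

\begin{proof}
We may assume that $\ell\ge3$ and that the parts are not all equal. In particular, $p\ne2$. Lemma \ref{loc} allows us to delete a smallest part. It also allows us to delete a part when only one part is smaller than it.

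Suppose first that $\lambda=(a^r,b^s)$ with $a>b$. If $b=1$, then $\lambda$ is of type (ii) by Lemma \ref{conn}. So let $b\ge2$. If $r\ge2$, we delete parts to reach $(a,a,b)$. Here $a\not\equiv b$, since $n-\lambda_1>a$. This contradicts Proposition \ref{twoequal}(a). If $r=1$, we delete parts to reach $(a,b,b)$, and $p>2b$ or $p=0$. If $a\ne2b$, then $a\equiv b$ by Proposition \ref{twoequal}(b), so $\lambda$ is of type (ii). If $a=2b$, then $b=2$ by Proposition \ref{2bbb}, so $\lambda$ is of type (iii).

Now suppose that $\lambda$ has at least three distinct parts, the smallest being $c$. By Proposition \ref{three}, all parts larger than $c$ are equal in $K$. So $p>0$. Since $\lambda_2<p$, we get
\[
\lambda=(a,b^{r-1},c^s),\qquad a>b>c,\quad a\equiv b,\quad r\ge2,\quad s\ge1.
\]
If $c\ge2$, we delete parts to reach $(a,b,c)$, contradicting Proposition \ref{congruent}. So $c=1$. As $a>p>n-a$, Lemma \ref{loc} allows us to delete $a$. Then Lemma \ref{conn} gives $s<b$ or $b=2$, so $\lambda$ is of type (ii).
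\end{proof}

\subsection{Small characteristic}

Part (a) of the next theorem is essentially known from \cite{Ya,MW}. We include its short proof, which uses the same function as (b).

\begin{theorem}\label{obstr}
Let $p>0$ and $\lambda=(m^r,1^s)$, with $r\ge1$ and $1\le s<m$. Then $X_\lambda$ fails $(S_2)$ in each of the following cases:
\begin{enumerate}[\rm (a)]
\item $p\le s$;
\item $p\nmid m$, and $p\mid mj+i$ for some $1\le j<r$ and $1\le i\le s$;
\item $p\ne2$, $r\ge2$, and $p\mid m-i$ for some $1\le i\le s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $(S_2)$ holds. Write $y_1,\dots,y_r$ for the values on the blocks of size $m$, and $z_1,\dots,z_s$ for the values on the singletons. Since $s<m$, Lemma \ref{loc} allows us to delete any parts. The merged block $A$ of a wall has size $2m$, $m+1$ or $2$, the last only if $s\ge2$ and so $m\ge3$. Thus $|A|$ is not a part of $\lambda$. So all components containing the wall split $A$, and the values on the other blocks are coordinates.

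Let $\phi=y_1^p+\dots+y_r^p$. We claim that $\phi$ is admissible if $r=1$ or $p\nmid m$. There is nothing to check if $|A|=2$. If $|A|=2m$, the sum of the two values on $A$ is $m^{-1}\sum_{e\in A}x_e$, and we take its $p$-th power. If $|A|=m+1$, with $1,2,3\in A$ say, then the value $y$ on the large block inside $A$ satisfies
\[
y^p=x_1^p-(x_1-x_2)^{p-1}(x_1-x_3).
\]
This proves the claim. So in these cases $\phi-\Phi\in\widetilde I_\lambda$ for some form $\Phi\in P$ of degree $p$.

(a) We may assume that $r=1$. Specialize $x=0$ and $y_1=w$, and let $\prod(u-z_e)$ be the polynomial part of $u^n/(u-w)^m$. By homogeneity, $\Theta_k$ is then divisible by $u^k$ modulo $w^{s+1}$ for $k\le m$, and $\Theta_k=u^n$ modulo $w^{s+1}$ for $k\ge m$. By Proposition \ref{GP}, $\widetilde I_\lambda$ maps into $(w^{s+1})$. But $\phi-\Phi$ maps to $w^p$, a contradiction.

(b) We may assume that $j<p$, since otherwise we can take $i=1$ and choose $1\le j<p$ with $mj\equiv-1$. By linear algebra, we may choose $\Phi$ over $\mathbb F_p$. The generators in Proposition \ref{GP} are defined over $\mathbb Z$. So after lifting $\Phi$ to $\mathbb Z[x]$, we can find a form $G\in\mathbb Z[x,y,z]^{S_r\times S_s}$ of degree $p$ such that $\phi-\Phi-pG$ lies in $\widetilde I_\lambda$ over $\mathbb Q$.

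Let $\mu=(m+1,m^{r-1},1^{s-1})$, with block values $w,y_2,\dots,y_r,z_2,\dots,z_s$. Put
\[
\nabla H=(\partial_{y_1}-m\,\partial_{z_1})H\big|_{y_1=z_1=w}.
\]
Then $\nabla\widetilde I_\lambda\subset\widetilde I_\mu$. Indeed, consider a zero of $\widetilde I_\mu$ whose block of size $m+1$ is $A$. There, each of the vectors
\[
\partial_{y_1}+\partial_{z_1}+\sum_{e\in A}\partial_{x_e},\qquad \partial_{z_1}+\partial_{x_e}\quad(e\in A)
\]
is tangent to a component of the zero set of $\widetilde I_\lambda$. The first vector minus the sum of the others is $\partial_{y_1}-m\,\partial_{z_1}$.

Applying $\nabla$ to $\phi-\Phi-pG$ and dividing by $p$, we find that $w^{p-1}-\nabla G\in\widetilde I_\mu$ over $\mathbb Q$. This polynomial has integer coefficients, so the same holds over $\mathbb F_p$.

Now work over $\mathbb F_p$. Specialize $y_1=\dots=y_j=z_1=\dots=z_i=w$, and set all other variables to zero. Consider the polynomials $\Theta_k$ attached to $\mu$. For $k\le m$, they become divisible by $u^k$, because $y_r=0$. For $k>m$, they become $(u-w)^{mj+i}u^{n-mj-i}$, which is $u^n$ modulo $w^p$. By Proposition \ref{GP}, $\widetilde I_\mu$ maps into $(w^p)$. So $\nabla G$ specializes to $w^{p-1}$.

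On the other hand, $G$ specializes to a scalar multiple of $w^p$. By the chain rule and the symmetry of $G$,
\[
0=\frac{dG}{dw}=j\,\partial_{y_1}G+i\,\partial_{z_1}G=j\,\nabla G=jw^{p-1}.
\]
This is a contradiction.

(c) We may assume that $\lambda=(m,m,1^i)$. Let $C_1,\dots,C_i$ be disjoint triples and $\Delta=\prod\Delta_{C_e}$. On a transversal component, each triple contains one singleton and one element of each large block.

We claim that $(y_1+y_2)\Delta$ is admissible. Consider a wall lying in a transversal component. If $|A|=2m$, then $y_1+y_2=\sum_{e\in C_1\cap A}x_e$ on the transversal components containing it. If $|A|=m+1$, then $A$ contains an index outside the triples. This index is not a singleton on any transversal component, so $y_1,y_2$ are coordinates. They are also coordinates if $|A|=2$. This proves the claim.

Lemma \ref{cancel} now gives a linear form equal to $y_1+y_2$ on all transversal components. As in Proposition \ref{three}, its coefficients outside the triples have a common value $\beta$. So
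\[
y_1+y_2=\sum_{e=1}^i\alpha_e(y_1+y_2+z_e)+\beta(m-i)(y_1+y_2).
\]
All $\alpha_e$ must vanish, and $m-i\equiv0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{r2}
Let $1\le s<m$, $p>0$ and $p\nmid m$. Then $X_{(m,m,1^s)}$ is CM if and only if $p\nmid\prod_{i=1}^s(m^2-i^2)$.
\end{corollary}

\begin{proof}
If $p$ divides none of $m-s,\dots,m+s$, then $p>s$, and Theorem \ref{congr} applies. The converse follows from Theorem \ref{obstr}(b),(c); note that if $p=2$, then $p\mid m+1$.
\end{proof}

This completes the proof of Theorem \ref{small}.

\begin{proof}[Proof of Theorem \ref{main}]
The listed varieties are CM: this is clear for type (i), and types (ii) and (iii) are Theorem \ref{positive} and Proposition \ref{42}. A CM variety satisfies $(S_2)$, and Theorem \ref{negative} gives the remaining implication.

For sharpness, let $\lambda=(m^r,1^{m-1})$ with $m,r\ge3$, and let $0<p\le n-\lambda_1=mr-1$. If $p<m$, apply Theorem \ref{obstr}(a). If $p=m$, delete the singletons and apply Proposition \ref{twoequal}. If $p>m$, then $p=mj+i$ with $1\le j<r$ and $1\le i\le m-1$, and Theorem \ref{obstr}(b) applies.
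\end{proof}

\begin{proof}[Proof of Corollary \ref{universal}]
The cases $\ell\le2$ and $\lambda=(1^n)$ are clear, and $X_{(2,1^s)}$ is a hypersurface. The other two families are CM by Corollary \ref{rect} and Propositions \ref{char2} and \ref{42}.

Conversely, by Theorem \ref{main} with $p=0$, we only need to consider $\lambda=(m^r,1^s)$ of type (ii) with $r+s\ge3$. If $s=0$ and $m\ge3$, then $X_\lambda$ is not CM for $p\mid m$, by Proposition \ref{twoequal}. If $s\ge1$ and $r\ge2$, delete all but one singleton and apply Theorem \ref{obstr}(b) with $p\mid m+1$. If $r=1$ and $m\ge3$, apply Theorem \ref{obstr}(a) with $p=2$.
\end{proof}

For $0<p\le n-\lambda_1$ the classification remains open in general. Proposition \ref{char2} shows that it includes partitions outside the list of Theorem \ref{main}. A first step would be to close the gap between Theorems \ref{congr} and \ref{obstr}.

\begin{question}
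Let $1\le s<m$ and $p\nmid m$. Is $X_{(m^r,1^s)}$ CM exactly when $p$ divides none of the numbers $mj\pm i$ with $0\le j<r$ and $1\le i\le s$?
\end{question}

The results above give a positive answer when $r\le2$ and when $s=m-1$.

\end{document}
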